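\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage{amsfonts,amsthm,hyperref}

\title{A short proof of the concentration bound\\ for randomly perturbed hyperbolic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\Ls}{{\mathsf L}}
\newcommand{\Sph}{{\mathbb S}^{\mathsf L}}
\newcommand{\La}{{\mathsf L}_{\mathfrak a}}
\newcommand{\Lb}{{\mathsf L}_{\mathfrak b}}
\newcommand{\Lc}{{\mathsf L}_{\mathfrak c}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\mf}{{\mathfrak b}}
\newcommand{\cf}{{\mathfrak c}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\one}{{\bf 1}}
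\newcommand{\ee}{{\mathrm e}}
\newcommand{\dd}{{\mathrm d}}

\begin{document}

\maketitle

\begin{abstract}
Dorsch and Schulz-Baldes proved that the dynamics on a sphere generated by a positive diagonal matrix with a small isotropic random perturbation puts little weight on the weakly expanding directions. This note gives a short proof of their theorem, with a somewhat better constant and one hypothesis less. The divergence theorem turns stationarity into an exact identity for the Laplacian. Two test functions in this identity and Jensen's inequality then yield the bound.
\end{abstract}

\section{Model, results and comments}

Let $\Ls\geq 2$ and let $\Rr=\textnormal{diag}(\kappa_{\Ls+1},\dots,\kappa_1)$ with $\kappa_1\geq\dots\geq\kappa_{\Ls+1}>0$. An invertible matrix $\Tt$ acts on the unit sphere $\Sph\subset\RM^{\Ls+1}$ by $\Tt\cdot v=\Tt v/\|\Tt v\|$. This note deals with the Markov chain
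\begin{equation}
\label{eq-Dyn}
v_n\;=\;\Rr\,(\one+\lambda r_nU_n)\cdot v_{n-1}\;,\qquad n\in\NM\;,
\end{equation}
with coupling constant $\lambda$. The $U_n$ are copies of a Haar distributed matrix $U\in\textnormal{O}(\Ls+1)$, the $r_n$ are copies of a random variable $r\in[0,1]$ with $\PM(r=0)<1$, and all of them are independent. The law of $r$ is fixed throughout.

\vspace{.2cm}

Each step consists of a random kick with no preferred direction, followed by the map $\Rr\,\cdot$ which moves weight towards the last coordinates. To quantify the outcome of this competition, let $\Ls+1=\La+\Lb+\Lc$ with positive integers $\La,\Lb,\Lc$. For $x\in\RM^{\Ls+1}$, the first $\La$ coordinates form the \textit{upper part} $\af(x)$, the next $\Lb$ the \textit{middle part} $\mf(x)$ and the last $\Lc$ the \textit{lower part} $\cf(x)$. The estimates depend on $\Rr$ only through the \textit{macroscopic gap}
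$$
\gamma\;=\;\min\Big\{1\,,\,\frac{\kappa_{\Lc}^2}{\kappa_{\Lb+\Lc+1}^2}-1\Big\}\;.
$$

\begin{theo}
\label{theo-Main}
Let $0<\lambda\leq\frac14$. There is an $N_0=N_0(\Ls,\Lc,\lambda)\in\NM$ such that, for every $\Rr$ with $\gamma>0$, every $v_0\in\Sph$ and every $N\geq N_0$,
\begin{equation}
\label{eq-Main}
\EM\,\|\af(v_N)\|^2\;\leq\;2\,\Big(\frac{6}{\gamma}\,\frac{\La}{\Lc}\,\lambda^2\Big)^{\frac{\Lc}{\Lc+2}}\;.
\end{equation}
\end{theo}

Integration over $v_0$ gives the corresponding statement for the Furstenberg measure.

\begin{coro}
\label{coro-Main}
Let $0<\lambda\leq\frac14$ and $\gamma>0$. If $\mu$ is an invariant probability measure of \eqref{eq-Dyn}, then $\int\dd\mu(v)\,\|\af(v)\|^2$ is bounded by the r.h.s.\ of \eqref{eq-Main}.
\end{coro}

Theorem~\ref{theo-Main} contains the main result of Dorsch and Schulz-Baldes \cite[Theorem~2]{DS}. They assume in addition that $(\La,\Lb)\neq(1,1)$, and their bound is the r.h.s.\ of \eqref{eq-Main} multiplied by
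$$
\Big(\frac{\Ls+1}{\La+\Lb}\Big)^{\frac{\La+\Lb-2}{\Lc+2}}\;\geq\;1\;.
$$
As in \cite{DS}, the notation does not display that $N_0$ depends on the fixed law of $r$. This dependence is unavoidable, because $\EM\,\|\af(v_N)\|^2\geq\PM(r=0)^N$ if $v_0$ is the first basis vector.

\vspace{.2cm}

Let us compare the two proofs. Two ideas are taken from \cite{DS}: the map $\Rr\,\cdot$ lowers $\|\af\|^2$ by an amount of order at least $\gamma\|\af\|^2\|\cf\|^2$, and in order to exploit this one should show that $\|\cf\|$ is rarely small. The second point is the hard part of \cite{DS}. It is obtained there from a stochastic order for the kicks, which requires a case analysis of conditional densities. This is followed by an inductive comparison with the chain for $\Rr=\one$, the identification of the invariant measure of that chain, a convergence theorem for products of random matrices \cite{BL} and an estimate on the beta distribution. Haar moments up to fourth order are also needed. None of these steps occurs below. Doeblin's theorem reduces the problem to the stationary chain, and for that chain both points follow in a few lines from the single identity \eqref{eq-Key}.

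\vspace{.2cm}

The tools are classical. The identity rests on the formula for the derivative of a spherical mean \cite[Section~2.2.2]{Eva}. Writing an increment exactly as a derivative at an auxiliary random point is familiar from the zero bias transformation in Stein's method \cite{GR}, and so is the passage from such an identity to a differential inequality for a Laplace transform \cite{Cha}.

\vspace{.2cm}

The closest later work is by De Moor, Dorsch and Schulz-Baldes \cite{DDS}. They prove a bound of order $\lambda^2$ on Grassmannians, for perturbations $\ee^{\lambda\mathcal P}$ which need not be isotropic. Their theorem requires $\lambda<2^{-13}$ and further conditions, in particular on the gaps between neighboring $\kappa_i$, and its bound has no factor $\La/\Lc$. Hence it does not imply the result of \cite{DS}. On the other hand, it comes with a good estimate on the equilibration time. The $N_0$ found here is explicit but very large, and the isotropy of the kicks is essential for the argument.

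\vspace{.2cm}

For $\Lc\geq2$, spherical means also give the order $\lambda^2$ in the present model. The following complement is not needed for Theorem~\ref{theo-Main}. If $\Lc$ is a fixed fraction of $\Ls$ and $\gamma$ is of order one, it provides an upper bound of the size $\lambda^2\La/\Ls$ predicted in \cite{DS}.

\begin{proposi}
\label{prop-Sharp}
If $\Lc\geq 2$ in Corollary~\ref{coro-Main}, then
$$
\int\dd\mu(v)\,\|\af(v)\|^2\;\leq\;\frac{\La}{\La+\Lc-2}\;\frac{\log(1+\lambda^2)}{\log(1+\gamma)}\;.
$$
\end{proposi}

\section{Outline of the proof of Theorem~\ref{theo-Main}}

From now on $0<\lambda\leq\frac14$, $\gamma>0$ and $d=\Ls+1$. The lemmata stated in this section are proved in Section~\ref{sec-Details}. A smooth function $F$ on $\Sph$ is extended to $\RM^d\setminus\{0\}$ by $F(x)=F(x/\|x\|)$, and $\nabla F$ and $\Delta F$ denote the Euclidean gradient and Laplacian of this extension. Let us set
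$$
A(x)\;=\;\frac{\|\af(x)\|^2}{\|x\|^2}\;,\qquad C(x)\;=\;\frac{\|\cf(x)\|^2}{\|x\|^2}\;.
$$
Both are of the form $f(x)=\|Px\|^2/\|x\|^2$ with an orthogonal projection $P$. The gradient $\nabla f(x)=2\,(Px-f(x)x)/\|x\|^2$ is orthogonal to $x$. Taking its divergence and its norm, one finds on $\Sph$
\begin{equation}
\label{eq-Calculus}
\Delta A\,=\,2(\La-d\,A)\;,\qquad \Delta C\,=\,2(\Lc-d\,C)\;,\qquad \|\nabla C\|^2\,=\,4\,C(1-C)\;.
\end{equation}

The first lemma reduces the theorem to an estimate on an invariant measure.

\begin{lemma}
\label{lem-Doeblin}
The chain \eqref{eq-Dyn} has an invariant probability measure $\mu$ on $\Sph$ such that
$$
\Big|\,\EM\,A(v_N)-\int\dd\mu\;A\,\Big|\;\leq\;(1-\epsilon)^{\lfloor N/m\rfloor}
$$
for all $v_0$ and $N$, where $\epsilon\in(0,1)$ and $m\in\NM$ depend only on $\Ls$, $\lambda$ and the law of $r$.
\end{lemma}

Next, the two halves of a step are considered separately. The estimate for the deterministic half is a variant of \cite[Lemma~11]{DS}.

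\begin{lemma}
\label{lem-Det}
Every $w\in\Sph$ satisfies
$$
C(\Rr\cdot w)\;\geq\;C(w)\;,\qquad A(w)-A(\Rr\cdot w)\;\geq\;\frac{\gamma}{2}\,A(\Rr\cdot w)\,C(\Rr\cdot w)\;.
$$
\end{lemma}

The mean effect of a kick is a local average of the Laplacian, with no error term. For a Markov kernel $Q$, let us write $QG(v)=\int Q(v,\dd u)\,G(u)$.

\begin{lemma}
\label{lem-Kick}
There are a number $\tau\in(0,\lambda^2/d\,]$ and a Markov kernel $Q$ on $\Sph$ such that
\begin{equation}
\label{eq-Kick}
\EM\,F\big((\one+\lambda rU)\cdot v\big)-F(v)\;=\;\tau\,Q(\Delta F)(v)
\end{equation}
for all smooth $F$ and all $v\in\Sph$. Moreover, $QA\geq(1-\lambda^2)A$ and $QC\leq C+\lambda^2$.
\end{lemma}

Now let $v$ have the law $\mu$ and be independent of $(r,U)$. Set $w=(\one+\lambda rU)\cdot v$, and let $u$ have the conditional law $Q(v,\cdot)$ given $v$. By invariance, $\Rr\cdot w$ has the same law as $v$. Averaging \eqref{eq-Kick} over $v$ therefore gives
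\begin{equation}
\label{eq-Key}
\EM\,\big[F(w)-F(\Rr\cdot w)\big]\;=\;\tau\;\EM\,\Delta F(u)\;.
\end{equation}
Lemma~\ref{lem-Det} bounds the l.h.s.\ from below for $F=A$ and for $F=\ee^{-kC}$. These two choices lead to the following two inequalities.

\begin{lemma}
\label{lem-Test}
For all $k\geq0$, the random vectors $v$ and $u$ satisfy
$$
\EM\,A(v)\,C(u)\;\leq\;\frac{4\,\La\,\lambda^2}{\gamma\,d}\;,\qquad\qquad
\EM\,\ee^{-kC(u)}\;\leq\;\Big(1+\frac{2k}{d}\Big)^{-\frac{\Lc}{2}}\;.
$$
\end{lemma}

Thus $A(v)C(u)$ is small on average, while $C(u)$ is unlikely to be small. This forces $A(v)$ to be small.

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-Main}.
Let us set
$$
\alpha\;=\;\EM\,A(v)\;,\qquad \xi\;=\;\frac{\La\,\lambda^2}{\gamma\,\Lc}\;,\qquad \theta\;=\;\frac{\Lc}{\Lc+2}\;,
$$
and show that $\alpha\leq(4\ee\,\xi)^\theta$. One may assume $\alpha>0$. Jensen's inequality for the probability measure with density $A(v)/\alpha$, followed by $A\leq1$, gives
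$$
\alpha\,\exp\Big(-\frac{k}{\alpha}\;\EM\,A(v)\,C(u)\Big)\;\leq\;\EM\,A(v)\,\ee^{-kC(u)}\;\leq\;\EM\,\ee^{-kC(u)}\;.
$$
For $k=\alpha d/(8\xi)$, Lemma~\ref{lem-Test} turns this into
$$
\alpha\,\ee^{-\frac{\Lc}{2}}\;\leq\;\Big(1+\frac{\alpha}{4\xi}\Big)^{-\frac{\Lc}{2}}\;\leq\;\Big(\frac{4\xi}{\alpha}\Big)^{\frac{\Lc}{2}}\;,
$$
so that indeed $\alpha\leq(4\ee\,\xi)^\theta$. Since $4\ee<11$, it follows that $\alpha\leq\frac{11}{6}(6\xi)^\theta$.

Finally, choose $N_0$ with $(1-\epsilon)^{\lfloor N_0/m\rfloor}\leq\lambda^2/\Lc$. The number $6\lambda^2/\Lc$ is at most $\min\{1,6\xi\}$, and hence at most $(6\xi)^\theta$. For $N\geq N_0$, Lemma~\ref{lem-Doeblin} thus yields $\EM\,A(v_N)\leq\alpha+\frac16(6\xi)^\theta\leq2\,(6\xi)^\theta$, which is \eqref{eq-Main}.
\hfill$\Box$

\section{Details of the proof of Theorem~\ref{theo-Main}}
\label{sec-Details}

Only one property of the Haar measure is used: for fixed $v\in\Sph$, the law of $z=Uv$ is the normalized surface measure $\nu$. Hence, given $s=\lambda r$, the vector $(\one+\lambda rU)v=v+sz$ is uniformly distributed on the Euclidean sphere of radius $s$ around $v$.

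\vspace{.2cm}

\noindent{\bf Proof} of Lemma~\ref{lem-Doeblin}.
Doeblin's theorem states the following \cite[Section~16.2]{MT}. Suppose that the law of a Markov chain after $m$ steps dominates $\epsilon\sigma$ for every starting point, where $\sigma$ is a fixed probability measure and $\epsilon>0$. Then there is a unique invariant probability measure, and the expectation at time $N$ of any measurable $[0,1]$-valued function differs from its invariant mean by at most $(1-\epsilon)^{\lfloor N/m\rfloor}$. It suffices to check the hypothesis for the chain $\pm v_n$ on projective space. Indeed, $A$ is even and the dynamics commutes with $v\mapsto-v$, so one can take for $\mu$ the symmetric lift of the invariant measure.

Fix $\rho>0$ with $p=\PM(\lambda r\geq3\rho)>0$, and let $B_\rho(v)\subset\Sph$ denote the open geodesic ball of radius $\rho$ around $v$. For $s\in[3\rho,\lambda]$, the map $\Phi(z)=(v+sz)/\|v+sz\|$ on $\Sph$ has Lipschitz constant at most $s/(1-s)\leq1$, so it does not increase surface measure. Its image contains $B_{3\rho}(v)$, because a ray from the origin through a point inside the sphere $v+s\,\Sph$ meets that sphere. Thus Borel sets $E\subset B_{3\rho}(v)$ satisfy $\nu(\Phi^{-1}(E))\geq\nu(E)$, and
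\begin{equation}
\label{eq-Minor}
\PM\big((\one+\lambda rU)\cdot v\in E\big)\;\geq\;p\,\nu(E)\;,\qquad E\subset B_{3\rho}(v)\;.
\end{equation}

Let $e_d$ be the last basis vector and $D(v)=\arccos|\langle e_d,v\rangle|$ the distance from $v$ to $\{\pm e_d\}$. As $\kappa_1=\|\Rr\|$, the map $\Rr\,\cdot$ does not increase $D$. Moving from $v$ by $\min\{2\rho,D(v)\}$ towards the nearer of $\pm e_d$, one reaches the center of a ball of radius $\rho$ which lies in $B_{3\rho}(v)$ and on which $D\leq\max\{D(v)-\rho,\rho\}$. By \eqref{eq-Minor}, the kick lands in this ball with probability at least $q=p\,\nu(B_\rho(e_d))$. With $m=\lceil\pi/(2\rho)\rceil$, one therefore has $D(v_{m-1})\leq\rho$ with probability at least $q^{m-1}$. On this event, $B_{3\rho}(v_{m-1})$ contains $B_\rho(e_d)$ or $-B_\rho(e_d)$. Another application of \eqref{eq-Minor} shows that the law of $\pm v_m$ dominates $q^m\sigma$, where $\sigma$ is the law of $\pm\Rr\cdot x$ for $x$ uniform in $B_\rho(e_d)$. Neither $m$ nor $\epsilon=q^m$ depends on $\Rr$.
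\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Lemma~\ref{lem-Det}.
The first inequality holds because $\Rr$ multiplies the coordinates of the lower part by at least $\kappa_{\Lc}$ and all others by at most $\kappa_{\Lc}$. For the second, set $w'=\Rr\cdot w$. Then $x=\kappa_{\Lb+\Lc+1}\Rr^{-1}w'$ is a multiple of $w$, and
$$
\|\af(x)\|^2\,\geq\,A(w')\;,\quad\;\; \|\mf(x)\|^2\,\leq\,\|\mf(w')\|^2\;,\quad\;\; \|\cf(x)\|^2\,\leq\,\frac{C(w')}{1+\gamma}\,\leq\,\Big(1-\frac\gamma2\Big)C(w')\;,
$$
where $\gamma\leq1$ was used. Now $A(x)$ is non-decreasing in $\|\af(x)\|$ and non-increasing in $\|\mf(x)\|$ and $\|\cf(x)\|$. Since $\|w'\|=1$, this gives
$$
A(w)\;=\;A(x)\;\geq\;\frac{A(w')}{1-\frac\gamma2\,C(w')}\;\geq\;A(w')\Big(1+\frac\gamma2\,C(w')\Big)\;,
$$
as claimed.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Lemma~\ref{lem-Kick}.
Let $y$ be uniform in the unit ball of $\RM^d$ and independent of $r$. For $0<s<1$, the divergence theorem gives
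$$
\frac{\dd}{\dd s}\,\EM\,F(v+sz)\;=\;\EM\,\langle z,\nabla F(v+sz)\rangle\;=\;\frac{s}{d}\;\EM\,\Delta F(v+sy)\;.
$$
Let us integrate from $0$ to $\lambda r$ and average over $r$. As $\Delta F$ is homogeneous of degree $-2$, the result is \eqref{eq-Kick} with
$$
\tau\,QG(v)\;=\;\frac1d\;\EM\int_0^{\lambda r}\dd s\;\frac{s}{\|v+sy\|^2}\;G\Big(\frac{v+sy}{\|v+sy\|}\Big)\;,
$$
where $\tau$ is defined as the value of the r.h.s.\ for $G=1$. This value is independent of $v$ by rotation invariance and positive because $\PM(r>0)>0$. It is at most $\lambda^2/(2d(1-\lambda)^2)\leq\lambda^2/d$.

Next write $u=(v+sy)/\|v+sy\|$ as $u=tv+u_\perp$ with $u_\perp\perp v$. The norm $\|u_\perp\|$ equals the distance from $v$ to the line $\RM u$. This line contains $v+sy$, so that $\|u_\perp\|\leq\lambda$ and $1-\lambda^2\leq t^2\leq1$. Reversing the component of $y$ orthogonal to $v$ preserves the law of $y$, the norm $\|v+sy\|$ and $t$, but changes the sign of $u_\perp$. For an orthogonal projection $P$, the mixed term in $\|Pu\|^2$ hence averages to zero:
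$$
\int Q(v,\dd u)\,\|Pu\|^2\;=\;\int Q(v,\dd u)\,\big(t^2\,\|Pv\|^2+\|Pu_\perp\|^2\big)\;.
$$
This lies between $(1-\lambda^2)\|Pv\|^2$ and $\|Pv\|^2+\lambda^2$, which proves the bounds on $QA$ and $QC$.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Lemma~\ref{lem-Test}.
First take $F=A$ in \eqref{eq-Key}. Since $\Rr\cdot w$ has the law of $v$, Lemma~\ref{lem-Det} and \eqref{eq-Calculus} give
$$
0\;\leq\;\frac\gamma2\;\EM\,A(v)\,C(v)\;\leq\;2\tau\,\big(\La-d\;\EM\,A(u)\big)\;.
$$
In particular, the last bracket is non-negative, so $\tau$ may be replaced by its upper bound $\lambda^2/d$. Furthermore, $\EM\,A(u)\geq\frac14\,\EM\,A(v)$ by Lemma~\ref{lem-Kick}. Hence
$$
\EM\,A(v)\Big(C(v)+\frac{\lambda^2}{\gamma}\Big)\;\leq\;\frac{4\,\La\,\lambda^2}{\gamma\,d}\;.
$$
As $QC\leq C+\lambda^2$ and $\gamma\leq1$, the l.h.s.\ is at least $\EM\,A(v)\,C(u)$. This is the first claim.

Now take $F=\ee^{-kC}$ with $k>0$. The l.h.s.\ of \eqref{eq-Key} is non-negative by Lemma~\ref{lem-Det}, and $\tau>0$, so that $\EM\,\Delta F(u)\geq0$. By \eqref{eq-Calculus}, one has on $\Sph$
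$$
\Delta F\;=\;\big(k^2\,\|\nabla C\|^2-k\,\Delta C\big)\,\ee^{-kC}\;\leq\;2k\,\big((2k+d)\,C-\Lc\big)\,\ee^{-kC}\;.
$$
Therefore $M(k)=\EM\,\ee^{-kC(u)}$ satisfies $(2k+d)M'(k)+\Lc M(k)\leq0$. This means that $(1+2k/d)^{\Lc/2}M(k)$ is non-increasing in $k$. Its value at $k=0$ is $1$, and the second claim follows.
\hfill$\Box$

\vspace{.2cm}

The proof of Theorem~\ref{theo-Main} is now complete.

\section{Proof of Proposition~\ref{prop-Sharp}}

The complement is proved with a logarithmic potential. Such potentials are also used for the noisy power method, see {\it e.g.}\ \cite[Section~6]{EN}. The one below is chosen to be subharmonic, so that no expansion in $\lambda$ is needed.

\vspace{.2cm}

\noindent{\bf Proof} of Proposition~\ref{prop-Sharp}.
Let $\beta=(\Lc-2)/(\La+\Lc-2)\in[0,1)$ and define, for $x\in\RM^d$,
$$
h(x)\;=\;\log\|\cf(x)\|^2\,-\,\beta\,\log\big(\|\af(x)\|^2+\|\cf(x)\|^2\big)\;,
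$$
with $h(x)=-\infty$ if $\cf(x)=0$. Since $h\leq(1-\beta)\log\|\cf\|^2$, this function is upper semicontinuous on $\RM^d$ and non-positive on $\Sph$. Wherever it is finite,
$$
\Delta h\;=\;2(\Lc-2)\Big(\frac{1}{\|\cf\|^2}-\frac{1}{\|\af\|^2+\|\cf\|^2}\Big)\;\geq\;0\;.
$$
Thus $h$ has the sub-mean value property locally at every point, and therefore on all spheres \cite[Chapter~3]{AG}. Moreover, $h(x/\|x\|)=h(x)-(1-\beta)\log\|x\|^2$, and $\EM\,\|v+\lambda rUv\|^2\leq1+\lambda^2$ for $v\in\Sph$. Together with Jensen's inequality, this gives
\begin{equation}
\label{eq-hKick}
\EM\,h\big((\one+\lambda rU)\cdot v\big)\;\geq\;h(v)-(1-\beta)\log(1+\lambda^2)\;.
\end{equation}
Next let $w\in\Sph$ with $C(w)>0$, and let $A'$ and $C'$ be the values of $A$ and $C$ at $w'=\Rr\cdot w$. The multiple $x=\kappa_{\Lc}\Rr^{-1}w'$ of $w$ satisfies $\|\af(x)\|^2\geq(1+\gamma)A'$, $\|\mf(x)\|\geq\|\mf(w')\|$ and $\|\cf(x)\|^2\leq C'$. Using $A'+C'\leq1$, one deduces
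$$
C(w)\;\leq\;\frac{C'}{1+\gamma A'}\;,\qquad
1+\frac{A(w)}{C(w)}\;\geq\;1+(1+\gamma)\frac{A'}{C'}\;\geq\;\Big(1+\frac{A'}{C'}\Big)(1+\gamma A')\;.
$$
On the sphere $h=(1-\beta)\log C-\beta\log(1+A/C)$, so that
\begin{equation}
\label{eq-hDet}
h(\Rr\cdot w)-h(w)\;\geq\;\log(1+\gamma A')\;\geq\;A(\Rr\cdot w)\,\log(1+\gamma)\;.
\end{equation}
Let us start the chain at $v_0=e_d$, where $h$ vanishes. By induction, \eqref{eq-hKick} and \eqref{eq-hDet} show that $h$ stays integrable along the chain and that
$$
0\;\geq\;\EM\,h(v_N)\;\geq\;\log(1+\gamma)\sum_{n=1}^N\EM\,A(v_n)\;-\;N(1-\beta)\log(1+\lambda^2)\;.
$$
By Lemma~\ref{lem-Doeblin}, all invariant probability measures give $A$ the same mean, and $\EM\,A(v_n)$ converges to it. As $1-\beta=\La/(\La+\Lc-2)$, dividing by $N$ and letting $N\to\infty$ proves the claim.
\hfill$\Box$

\end{document}
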